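# Selberg zeta functions for non-uniform lattices of higher rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deitmar proved the meromorphic continuation of the generalized Selberg zeta function for neat cocompact lattices. We treat arbitrary congruence lattices, of any rational rank and with torsion allowed, with no orientation hypothesis. We show that a fixed power of the zeta function is meromorphic on ℂ. To the right of the critical line it has only finitely many zeros and poles, all real. Examples include SL₃(ℤ), SL₄(ℤ) and Sp₂ₙ(ℤ).

## 1. Introduction

Let $\mathbf G$ be a simply connected semisimple group over ℚ with no ℚ-simple factor that is compact over ℝ. Let $\Gamma\subset\mathbf G(\mathbb Q)$ be a congruence subgroup.

As in [D1, §5.1], let $P=MAN\subset\mathbf G(\mathbb R)$ be a parabolic subgroup such that $\dim A=1$ and $M$ has a compact Cartan subgroup $B$. It need not be defined over ℚ. Let $Y\in\operatorname{Lie}A$ be the unit vector for which $\exp Y$ contracts $\mathfrak n$, and write $\det(\exp Y\mid\mathfrak n)=e^{-2\rho}$. Let $\tau$ be a finite-dimensional representation of a maximal compact subgroup $K_M\supset B$ of $M$. Let $\omega$ be a finite-dimensional representation of $\Gamma$ that is trivial on a congruence subgroup.

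Let $\mathcal E_P(\Gamma)$ be the set of conjugacy classes $[\gamma]$ of $\Gamma$ such that $\gamma$ is conjugate in $\mathbf G(\mathbb R)$ to $a_\gamma b_\gamma$, with $a_\gamma=\exp(l_\gamma Y)$, $l_\gamma>0$ and $b_\gamma\in B$. Put

$$
Z(s)=\exp\Big(-\sum_{[\gamma]\in\mathcal E_P(\Gamma)}\chi(\Gamma_\gamma/\langle\gamma\rangle)\,\frac{\operatorname{tr}\omega(\gamma)\operatorname{tr}\tau(b_\gamma)}{\det(1-a_\gamma b_\gamma\mid\mathfrak n)}\,e^{-sl_\gamma}\Big),\tag{1}
$$

where $\chi$ is the orbifold Euler characteristic. For neat $\Gamma$ this is Deitmar's Euler product (see §7):

$$
Z(s)=\prod_{[\gamma]\text{ primitive}}\ \prod_{k\ge0}\det\big(1-e^{-sl_\gamma}\,\omega(\gamma)\otimes\tau(b_\gamma)\otimes S^k(a_\gamma b_\gamma|\mathfrak n)\big)^{\chi(\Gamma_\gamma/\langle\gamma\rangle)}.
$$

### Previous results

*Rank one.* Selberg treated surfaces of finite area. Gangolli and Warner [GW] treated non-uniform lattices in rank one groups, after raising the zeta function to a suitable power. Pfaff [Pf] treated general $\tau$ on odd-dimensional hyperbolic manifolds.

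*Higher rank, cocompact.* After Moscovici and Stanton [MS], Deitmar [D1, Theorem 5.1.1] continued $Z$ for neat cocompact $\Gamma$. He assumed that $\tau$ is restricted from $M$ or that $M$ preserves orientation. Shen [Sh] and Deitmar [D3] allowed non-unitary twists, still on compact quotients.

*Higher rank, non-uniform.* The only irreducible lattices for which I know of a continuation theorem are Hilbert modular groups; see Gon [Go] for real quadratic fields of class number one. Deitmar [D2] conjectured a Lefschetz formula in finite volume and noted that higher rank requires a new idea. For SL₃(ℤ), the papers [DH] and [DGS] prove prime geodesic theorems but do not continue $Z$ to the plane.

### New results

**Theorem.** *There is an integer $\kappa\ge1$, depending only on $\mathbf G$, such that the following holds for all $\Gamma,P,\tau,\omega$ as above.*

1. *The series (1) converges absolutely for large $\operatorname{Re}s$.*
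2. *$Z'/Z$ extends meromorphically to ℂ, with simple poles and residues in $\kappa^{-1}\mathbb Z$. Hence $Z^\kappa$ extends meromorphically to ℂ.*
3. *In $\operatorname{Re}s>\rho$ the function $Z^\kappa$ has only finitely many zeros and poles, and they are real.*

**Corollary.** *Assertions 1 and 2 also hold for the Ruelle zeta function, defined by omitting the determinant in (1). In particular, a positive power of*

$$\prod_{\mathcal O}(1-\varepsilon_{\mathcal O}^{-s})^{h(\mathcal O)}$$

*is meromorphic on ℂ. Here $\mathcal O$ runs over all orders in all complex cubic fields, $\varepsilon_{\mathcal O}>1$ is the fundamental unit, and $h(\mathcal O)$ counts homothety classes of lattices with multiplier ring $\mathcal O$.*

Thus, for congruence lattices, cocompactness, neatness and the hypothesis on $\tau$ are all removed. I do not determine whether $\kappa=1$ is possible, and I do not treat non-congruence lattices.

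We apply Arthur's invariant trace formula to a test function whose non-elliptic orbital integrals are concentrated along one ray. The weighted terms at non-elliptic elements turn out to be zeta functions of Levi subgroups, and are handled by induction. The main difficulty is the weighted terms at unipotent elements. Proposition 8 expands them in series of exponentials by means of the local trace formula. The use of that formula to study Fourier transforms of weighted orbital integrals is due to Arthur [A6].

## 2. Conventions and quoted results

In §§2–6, $G$ is any rational Levi subgroup of $\mathbf G$, possibly $\mathbf G$ itself. The letter $L$ denotes a rational Levi subgroup of $G$, and $R,E$ denote Levi subgroups over ℝ. Put $w_L=|W^L|/|W^G|$, and define $w_R$ similarly over ℝ.

The spaces $\mathfrak a_L$ and $\mathfrak a_R$ belong to the ℚ-split and the ℝ-split centre, respectively. Call $L$ *tight* if $\mathfrak a_L=\mathfrak a_{L_{\mathbb R}}$. If some $L$ is tight, so is $G$. The Killing form of $\mathbf G$ gives measures and orthogonal complements $\mathfrak a_R^L$. We divide $G(\mathbb R)$ by $\exp\mathfrak a_G$ and write $\mathfrak a_G=0$.

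The fibres of the usual map $\mathrm H_R:R(\mathbb R)\to\mathfrak a_R$ are called *slices*. For $\gamma\in G(\mathbb R)$, let $\gamma_s$ be its semisimple part and $|\gamma|$ the norm of the logarithm of its hyperbolic part. Orbital integrals $O_\gamma$ include the factor $|D(\gamma)|^{1/2}$. The compact part of a maximal torus has volume one.

A number is *κ-integral* if it lies in $\kappa^{-1}\mathbb Z$. We enlarge $\kappa$ finitely many times, always depending only on $\mathbf G$. *Virtual characters* have κ-integral coefficients.

**(F1) Invariant distributions** [A1, §§1–3; A3]. Let $\mathcal I$ be the space of invariant Fourier transforms of $K$-finite test functions. Let $\mathcal I_{ac}$ be its version without a support condition in the central direction. The constant term of $f$ is $f_Q$, with invariant image $f_L$. A function on a real group is *cuspidal* if $f_R=0$ for all proper $R$.

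Let $J_L(\gamma,f)$ and $J_L(\pi_\lambda,f)$ be the weighted orbital integrals and normalized weighted characters. Put

$$J_L(\pi,X,f)=\int_{i\mathfrak a_L^*}J_L(\pi_\lambda,f)e^{-\lambda(X)}d\lambda.$$

For tempered $\pi$ these numbers define $\phi_L(f)\in\mathcal I_{ac}(L)$. The invariant distributions are defined by

$$J_L(\,\cdot\,,f)=\sum_{L'\supset L}I_L^{L'}(\,\cdot\,,\phi_{L'}(f)),\qquad I_L=I_L^G,\tag{2}$$

where the dot is $\gamma$ or $(\pi,X)$. They depend only on the image of $f$ in $\mathcal I_{ac}$, restricted to the relevant slice.

For unitary $\pi$, the number $e^{-\mu(X)}I_L(\pi_\mu,X,f)$ is constant for small real $\mu$. It is zero if $\pi$ is tempered and $L\ne G$. All this also holds for real Levi subgroups. Over ℝ, normalized intertwining operators are rational on each $K$-type, with poles on hyperplanes $\lambda(\alpha^\vee)=c$.

**(F2) Descent and splitting** [A1, §§7–9]. Put $d_R(L,E)=0$ unless $\mathfrak a_R^G=\mathfrak a_R^L\oplus\mathfrak a_R^E$. In that case let it be the Jacobian of the projection $\mathfrak a_R^L\to\mathfrak a_E^G$. For $L$ rational or real,

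$$I_L(\gamma,f)=\sum_E d_R(L,E)\,I_R^E(\gamma,f_E),$$

$$I_L(\pi^L,X,f)=\sum_E d_R(L,E)\int_{X+\mathfrak a_R^L}I_R^E(\pi,X',f_E)\,dX',$$

$$\phi_L(f)_R=\sum_E d_R(L,E)\,\phi_R^E(f_{Q_E}).$$

Here $\gamma\in R(\mathbb R)$ satisfies $L_{\gamma_s}^0\subset R$, the induced representation $\pi^L$ is irreducible or standard, and the $Q_E$ are suitable parabolic subgroups. The same formulas hold over ℚ for a set of places. Moreover

$$I_L(\,\cdot\,,f_1\otimes f_2)=\sum_{L_1,L_2}d_L(L_1,L_2)\,I_L^{L_1}(\,\cdot\,,f_{1,L_1})\,I_L^{L_2}(\,\cdot\,,f_{2,L_2}),$$

with convolution in $X$ in the spectral case. At finite places only terms of relative rank at most one will occur. These are defined one prime at a time by Leibniz's rule.

**(F3) Singular elements** [A1, §2; A4, Appendix].

(a) $I_R(\gamma,f)=\lim_{a\to1}\sum_{R'\supset R}r_R^{R'}(\gamma,a)I_{R'}(a\gamma,f)$, where $a\in\exp\mathfrak a_R$ is generic and $r_R^R=1$.

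(b) If $G_{\gamma_s}^0\subset R$, then near $\gamma_s$ the function $I_R(\cdot,f)$ is the orbital integral of a test function on $R$.

(c) (Harish-Chandra's limit formula.) On $R$, the orbital integral at $\gamma_su$ is a finite sum of limits of $\partial(p)O_{\gamma_s\exp X}$, as $X\to0$ within chambers of Cartan subalgebras. The polynomials $p$ depend only on $(R_{\gamma_s},u)$. They are homogeneous of degree $n-\frac12\dim\mathcal C$. Here $n$ is the number of positive roots of $R_{\gamma_s}$, and $\mathcal C$ is the class of $u$ in that group.

**(F4) Non-tempered representations** [A1, §3; A3, I, §§5–6]. For a unitary representation $\pi$ of $L(\mathbb R)$ and small generic $\epsilon\in\mathfrak a_L^*$,

$$I_L(\pi,0,f)=\sum_{L'\supset L}\sum_\sigma\int_{\epsilon+i(\mathfrak a_L^{L'})^*}r_L^{L'}(\pi_\lambda,\sigma_\lambda)\,I_{L'}(\sigma_\lambda^{L'},0,f)\,d\lambda.$$

Here $\sigma$ runs over the standard modules in the character expansion of $\pi$, and $r_L^L$ is its integer coefficient. If $\dim\mathfrak a_L^{L'}=1$, then $r_L^{L'}$ is an integer times the logarithmic derivative of a rational function.

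If $f$ is cuspidal, $\pi$ is unitary and $L\ne G$, then $I_L(\pi,X,f)=0$ [A2, proof of Theorem 7.1].

**(F5) Characters.** The *basic characters* of a real group $E$ are the characters $\operatorname{Ind}_R^E\theta_\lambda$, where $\theta$ is one of Arthur's elliptic tempered virtual characters [A5, §3] and $\lambda\in\mathfrak a_{R,\mathbb C}^*$. Up to sign and conjugacy they form a basis of the space spanned by all characters. Any Weyl-invariant family of Paley–Wiener functions of $\lambda$, supported on finitely many $\theta$, comes from an element of $\mathcal I(E)$ [CD; A5, §3].

Standard modules have uniformly bounded length (see [KO, §4]), and real R-groups are elementary abelian 2-groups. Hence an irreducible character $\Theta_\pi$ is a combination of boundedly many standard, or basic, characters with bounded κ-integral coefficients. These have the infinitesimal character $\lambda_\pi$ of $\pi$, and their minimal $K$-types are at least as large as those of $\pi$ [Vo]. Harish-Chandra's formulas for standard characters therefore give, on the regular set of each Cartan subgroup,

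$$\big|\partial^\alpha(|D|^{1/2}\Theta_\pi)(\gamma)\big|\le C_\alpha(1+|\lambda_\pi|)^{|\alpha|}e^{|\lambda_\pi||\gamma|}.\tag{3}$$

Let $Q\subset E$ be a parabolic subgroup with Levi factor $R$. By [HS], each virtual character $\Theta$ of $E$ gives a virtual character $\Theta_Q$ of $R$ such that

$$|D^E|^{1/2}\Theta=|D^R|^{1/2}\Theta_Q\tag{4}$$

at regular elements that are elliptic in $R$ and have $\mathrm H_R\in\mathfrak a_Q^+$.

Call $\Theta$ *reduced* if it is a combination of elliptic tempered characters trivial on $\exp\mathfrak a_E$. Then $|D^E|^{1/2}\Theta$ is bounded and the infinitesimal characters are real. So on the elliptic set of $R$,

$$\Theta_Q=\sum_\nu e^{\nu(\mathrm H_R)}\Theta_\nu,\qquad\Theta_\nu\text{ reduced},\quad\nu\text{ real},\quad\nu\le0\text{ on }\mathfrak a_Q^+.\tag{5}$$

**(F6) Cuspidal functions** [A5, §§5–6]. Let $\Theta^{\rm ell}$ be the part of the basic expansion of $\Theta$ with $R=E$. It agrees with $\Theta$ on the elliptic set. There is a unique cuspidal $e(\Theta)\in\mathcal I_{ac}(E)$ such that, for regular $\gamma\in R(\mathbb R)$,

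$$I_R^E(\gamma,e(\Theta))=\begin{cases}(-1)^{\dim\mathfrak a_R^E}|D^E(\gamma)|^{1/2}\Theta^{\rm ell}(\gamma)&\gamma\text{ elliptic in }R,\\0&\text{otherwise.}\end{cases}\tag{6}$$

On each slice these functions span the cuspidal functions. The integral $e(\Theta)(\pi,X)$ of $e(\Theta)$ against $\Theta_\pi$ over a slice is a κ-integral combination of exponentials in $X$. The exponents are sums of central exponents of $\Theta$ and $\pi$. The integral vanishes unless $\pi$ lies in a finite set, up to twist.

The element $e(\Theta)$ has a representative $f$ with $f_Q=0$ for all proper $Q$, supported in a fixed compact set modulo the centre. Indeed, regular elliptic elements lie in $Z_E(\mathbb R)E_{\rm der}(\mathbb R)^0$, and there one can use Labesse's index functions of twisted Dirac operators [La].

**(F7) The local trace formula** [A5, §§3–4]. For $K$-finite test functions $f,g$ on $G(\mathbb R)$, the sum

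$$\sum_Rw_R(-1)^{\dim\mathfrak a_R}\int_{\text{ell. classes of }R}\ \sum_{E_1,E_2}d_R(E_1,E_2)\,I_R^{E_1}(\gamma,f_{E_1})\,I_R^{E_2}(\gamma,g_{E_2})\,d\gamma$$

equals a κ-integral combination of terms

$$\int_{i\mathfrak a_R^*}r_R(\theta_\lambda)\,f_R(\theta_\lambda^\vee)\,g_R(\theta_\lambda)\,d\lambda.$$

We use this only for tight $G$. The $\theta$ are Arthur's discrete tempered virtual characters of $R$, taken trivial on $\exp\mathfrak a_R$. They have real infinitesimal character. We have $r_G=1$. For maximal $R$, the factor $r_R$ is regular on $i\mathfrak a_R^*$ and is a κ-integral multiple of the logarithmic derivative of a quotient of products of gamma functions.

**(F8) The global trace formula** [A2, Theorems 3.3, 4.4, 7.1]. For $S$ large in terms of the support and ramification of $f$,

$$I^G(f)=\sum_Lw_L\sum_\gamma a^L(S,\gamma)\,I_L(\gamma,f).$$

The sum runs over a finite set of $S$-integral classes, depending only on the same data. For semisimple ℚ-elliptic $\gamma$ with connected centralizer, $a^G(S,\gamma)$ is the adelic covolume of the centralizer. Also

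$$I^G(f)=\sum_{L_0\subset L}w_{L_0}\sum_\pi a_{\rm disc}^{L_0}(\pi)\int_{i(\mathfrak a_{L_0}^L)^*}r_{L_0}^L(\pi_\lambda)\,I_L(\pi_\lambda^L,0,f)\,d\lambda.$$

The $\pi$ are unitary and trivial on $\exp\mathfrak a_{L_0}$. They are summed according to the size of the imaginary part of their infinitesimal character. We have $r_L^L=1$. In relative rank one, $r_{L_0}^L$ is the logarithmic derivative of a meromorphic function. It is regular on the imaginary axis and integrable there against some $(1+|\lambda|)^{-n}$. If $f$ is cuspidal at ∞, only $L_0=G$ contributes.

By [Mü], for fixed level and $K$-type, the sum of $|a_{\rm disc}(\pi)|$ over Casimir eigenvalues of size at most $T$ grows polynomially in $T$. This remains true when the terms are weighted by the dimension of the space of fixed vectors of that level.

The numbers $a_{\rm disc}(\pi)$ are κ-integral. They are sums of terms $w_L|\det(s-1)|^{-1}\operatorname{tr}M(s,0)$, over regular $s\in W(\mathfrak a_L)$, where $s\mapsto M(s,0)$ is a representation of this finite group on a multiplicity space. The traces are algebraic integers. The sum is Galois invariant, because $s\mapsto s^k$ preserves $\det(s-1)$ when $k$ is prime to $|W(\mathfrak a_L)|$.

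## 3. Two elementary lemmas

Write $\hat\varphi(z)=\int\varphi(t)e^{zt}dt$. Fix a smooth function $\eta$ equal to 0 for $t\le1$ and to 1 for $t\ge2$.

A distribution $\mathcal D$ on $(0,\infty)$ is **good** if:

- $e^{-ct}\eta\mathcal D$ is tempered for some $c$;
- its transform $\mathcal D(\eta e^{-st})$ extends meromorphically to ℂ, with simple poles and κ-integral residues;
- only finitely many of these poles have $\operatorname{Re}s>0$, and those are real.

Changing the cutoff changes the transform by an entire function.

**Lemma 1.** *The following distributions are good.*

(a) *$\varphi\mapsto\sum_j m_j\hat\varphi(z_j)$, where the $m_j$ are κ-integral, $\sum_{|z_j|\le T}|m_j|$ grows polynomially, and $\operatorname{Re}z_j\le0$ except for finitely many real $z_j$.*

(b) *$\varphi\mapsto\frac1{2\pi i}\int_{\operatorname{Re}z=c}F(z)\hat\varphi(z)\,dz$, where $F$ is meromorphic on ℂ with simple poles and κ-integral residues. We assume that $F$ has no poles on the contour or in $0<\operatorname{Re}z\le c$, and is integrable on the contour against some $(1+|z|)^{-n}$.*

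(c) *$\varphi\mapsto\mathcal D\big(t\mapsto d\,e^{\nu t}\varphi(d\,t)\big)$, where $\mathcal D$ is good, $d>0$ and $\nu\le0$.*

*Proof.* The function $\hat\eta(z)=-\widehat{\eta'}(z)/z$ has a single simple pole, of residue $-1$. It decreases rapidly in every left half-plane.

In (a) the transform is $\sum m_j\hat\eta(z_j-s)$, which converges locally uniformly away from the $z_j$.

In (b) it is $\frac1{2\pi i}\int F(z)\hat\eta(z-s)\,dz$. Its continuation to $\operatorname{Re}s<c$ is the same integral plus $F(s)$.

In (c) a pole at $z$ moves to $(z+\nu)/d$ and keeps its residue. ∎

**Lemma 2** (the usual Jantzen argument). *Let $\mathcal R(z)$ be a generically invertible meromorphic family of intertwining operators between two holomorphic families of induced representations $\pi_z,\tilde\pi_z$. Then $\operatorname{tr}(\mathcal R^{-1}\mathcal R'\pi_z(g))$ has only simple poles. Its residue at $z_0$ is $\sum_jj\operatorname{tr}\pi^{(j)}(g)$, where the $\pi^{(j)}$ are the graded pieces of the Jantzen filtration of $\pi_{z_0}$.*

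*Proof.* Restrict to the finitely many $K$-types of $g$. Write $\mathcal R=U\Delta V$, with $U,V$ holomorphic and invertible near $z_0$, and $\Delta=\operatorname{diag}((z-z_0)^{j_i})$. Since $\mathcal R\pi_z=\tilde\pi_z\mathcal R$, the trace equals

$$\operatorname{tr}(U'U^{-1}\tilde\pi_z(g))+\operatorname{tr}(V^{-1}V'\pi_z(g))+\operatorname{tr}(\Delta^{-1}\Delta'V\pi_z(g)V^{-1}).$$

The first two terms are holomorphic, and the third has the stated residue. ∎

A weighted character for a maximal Levi subgroup is, up to sign, a trace of this form.

## 4. Cuspidal functions

**Lemma 3.** *Let $f\in\mathcal I_{ac}(E)$ and $\gamma\in R(\mathbb R)$, with $\mathrm H_R(\gamma)\in\overline{\mathfrak a_Q^+}$. Assume the following.*

- *For $R\subset E'\subsetneq E$, the function $f_{E'}$ vanishes on all slices near $\gamma$.*
- *For regular $\gamma'\in R(\mathbb R)$ near $\gamma_s$ with $\mathrm H_R(\gamma')\in\mathfrak a_Q^+$, we have $I_R^E(\gamma',f)=\sum_kO_{\gamma'}(h_k)$, with $h_k\in\mathcal I_{ac}(R)$. The series converges uniformly with all derivatives along Cartan subgroups.*

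*Then $I_R^E(\gamma,f)=\sum_kO_\gamma(h_k)$.*

*Proof.* Let $a\in\exp\mathfrak a_Q^+$ be small and generic. By (F3b) and (F3c), the identity holds at $a\gamma$. By descent and the first assumption, $I_{R'}^E(a\gamma,f)=0$ for $R'\supsetneq R$. Now let $a\to1$ and use (F3a). The limit may be taken termwise, because the polynomials in (F3c) do not depend on $a$. ∎

In particular, (4) and (6) give

$$I_R^E(\gamma,e(\Theta))=(-1)^{\dim\mathfrak a_R^E}\,O_\gamma\big(e((\Theta^{\rm ell})_Q)\big)\qquad\text{whenever }\mathrm H_R(\gamma)\in\overline{\mathfrak a_Q^+}.\tag{7}$$

The next lemma is a form of Arthur's relation between residues and discrete series characters [A3, II].

**Lemma 4.** *Let $\Theta$ be a reduced virtual character of $E$, and $\delta$ an irreducible tempered representation of $R$. Let $\mu\in\mathfrak a_R^*$ avoid the real parts of the singular hyperplanes. Then*

$$u_\mu(X)=e^{-\mu(X)}I_R^E(\delta_\mu,X,e(\Theta))$$

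*is a finite sum of exponential terms. Up to sign, each is a term of $e(\Theta_Q)(\delta,X)$ for some $Q$.*

*Proof.* An ideal of finite codimension in the centre of the enveloping algebra kills $e(\Theta)$. By (2), the centre acts on $u_\mu$ by constant coefficient differential operators, through the infinitesimal character of $\delta_\lambda$. Hence

$$u_\mu=\sum_{\lambda_0}p_{\mu,\lambda_0}(X)e^{-\lambda_0(X)},$$

with polynomials $p_{\mu,\lambda_0}$ and a finite set of $\lambda_0$ independent of $\mu$.

*Step 1: if $\mu$ is deep in the chamber of $Q$, then $u_\mu=\pm e(\Theta_Q)(\delta,\cdot)$.*

By (7), for $X\in\mathfrak a_Q^+$ the right side is the integral of $I_R^E(\gamma,e(\Theta))$ against $|D^R|^{1/2}\Theta_\delta$ over the elliptic classes in the slice $X$. We prove the equality of this integral with $u_\mu(X)$ by induction on $\dim\mathfrak a_R^E$. The case $R=E$ is Weyl's integration formula.

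Choose a representative $f$ of $e(\Theta)$ whose proper constant terms vanish. By descent, every $\phi_{R'}(f)$ is cuspidal. So by induction the terms with $R'\ne E$ in the geometric and spectral versions of (2) agree.

For $X$ deep in $\mathfrak a_Q^+$, both left sides of (2) vanish. The geometric one vanishes by the support of $f$. The spectral one vanishes on moving the contour to infinity in the chamber. Thus the equality holds for such $X$, and then for all $X$ by analyticity.

*Step 2: $p_{\mu,\lambda_0}=p_{\mu',\lambda_0}$ if $\mu-\operatorname{Re}\lambda_0$ and $\mu'-\operatorname{Re}\lambda_0$ lie in the same open chamber.*

By iterating (2), we can write $u_\mu$, locally in $X$, as a finite signed sum of integrals

$$\int_{\mu+i\mathfrak a_R^*}J_R^{R'}(\delta_\lambda,f')e^{-\lambda(X)}d\lambda.$$

Let $q(\lambda)$ be a product of forms $\lambda(\alpha^\vee)-c$, with $\operatorname{Re}c$ between $\mu(\alpha^\vee)$ and $\mu'(\alpha^\vee)$, which clears all poles over the segment $[\mu,\mu']$. Cauchy's theorem gives $q(-\partial_X)(u_\mu-u_{\mu'})=0$. Since $q(\lambda_0)\ne0$, Step 2 follows.

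Finally, $u_\mu$ is locally constant in $\mu$. We may therefore assume that each $\mu-\operatorname{Re}\lambda_0$ lies in an open chamber, and take $\mu'$ deep in that chamber. ∎

Call $\psi\in C_c^\infty(G(\mathbb A_f))$ **integral** if it is supported on the union of the compact subgroups and has integer trace in every admissible representation. Its constant terms $\psi_Q$ are then integral.

Suppose that an ordinary or weighted orbital integral of $\psi$, or of one of its constant terms, is nonzero at $\gamma\in L(\mathbb Q)$. Then $\gamma$ is compact at every finite place. The product formula gives

$$\mathrm H_L(\gamma_\infty)=0.\tag{8}$$

**Lemma 5.** *Let $G$ be tight and $\psi$ integral. For $S$ large in terms of $\psi$ alone,*

$$c^G(\Theta,\psi)=\sum_\gamma a^G(S,\gamma)\,O_\gamma(e(\Theta))\,O_\gamma(\psi)$$

*is κ-integral and independent of $S$, for every virtual character $\Theta$.*

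*Proof.* As in [A4], apply (F8) to $e(\Theta)\otimes\psi$. The supports can be chosen independently of $\Theta$. The spectral side is the finite sum

$$\sum_\pi a_{\rm disc}^G(\pi)\,e(\Theta)(\pi_\infty,0)\operatorname{tr}\pi_f(\psi),$$

which is κ-integral.

By splitting, the geometric terms are $I_L(\gamma,e(\Theta))O_\gamma(\psi_L)$. They vanish by descent unless $L$ is tight. For tight $L$, equations (7) and (8) show that they contribute $\pm w_Lc^L((\Theta^{\rm ell})_Q,\psi_Q)$, where the character is restricted to $\mathrm H_L=0$. The term $L=G$ is $c^G(\Theta,\psi)$. Induction on $\dim G$ finishes the proof. ∎

## 5. The test functions

A **datum** for $G$ is a triple $(R_0,Y,\Theta)$, where $\mathfrak a_{R_0}=\mathbb RY$, $|Y|=1$, and $\Theta$ is a reduced virtual character of $R_0$.

Fix a datum. By (F5), for each $\varphi\in C_c^\infty(0,\infty)$ there is $f_\varphi\in\mathcal I(G(\mathbb R))$ with

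$$f_{\varphi,E}=\begin{cases}\sum_{Y'}\varphi(\langle\mathrm H_E,Y'\rangle)\,e(\Theta_{Y'})&\dim\mathfrak a_E=1,\\0&\dim\mathfrak a_E\ge2.\end{cases}\tag{9}$$

Here $Y'$ runs over the unit vectors in $\mathfrak a_E$ conjugate to $Y$, and $\Theta_{Y'}$ is the corresponding conjugate of $\Theta$. If $G$ is tight, we also require that the elliptic characters of $G$ vanish on $f_\varphi$. If $G$ is not tight, then $R_0=G_{\mathbb R}$ and (9) already defines $f_\varphi$.

If $\gamma$ has hyperbolic part $\exp tY$ with $t>0$, descent gives

$$O_\gamma(f_\varphi)=\varphi(t)\,O_\gamma^{R_0}(e(\Theta)).\tag{10}$$

At all other conjugacy classes with $|\gamma|>0$, the orbital integral is zero.

**Proposition 6** (spectral terms). *Let $\pi$ be an irreducible unitary representation of $L(\mathbb R)$, trivial on $\exp\mathfrak a_L$. Then $I_L(\pi,0,f_\varphi)=0$ unless $\pi$ contains one of a fixed finite set of $K$-types. Moreover:*

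(a) *If $L=G$, it is a sum of boundedly many terms $q\hat\varphi(z)$. The coefficients $q$ are bounded and κ-integral, and $z\in i\mathbb R\cup[-C,C]$. The number $z^2$ differs from the Casimir eigenvalue of $\pi$ by a bounded amount.*

(b) *If $L\ne G$, it is a good distribution. It vanishes unless the Casimir eigenvalue of $\pi$ lies in a fixed bounded set.*

*Proof.* (a) Expand $\pi$ in basic characters. Only characters $\operatorname{Ind}_{R_0}\theta_z$ with $\theta$ in a finite set contribute. They give multiples of $\hat\varphi(\pm z)$. By (F5), the minimal $K$-types of $\pi$ are bounded.

The Casimir eigenvalue is $z^2+c_\theta$, with $c_\theta$ real. Since $\pi$ is unitary and its minimal $K$-types are bounded, this eigenvalue is real and bounded above. This proves (a).

(b) In (F4) write $\sigma=\operatorname{Ind}_R^L\delta_\Lambda$, with $\delta$ tempered and $\Lambda\in(\mathfrak a_R^L)^*$ real. Descent gives

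$$I_{L'}(\sigma_\lambda^{L'},0,f_\varphi)=\sum_Ed_R(L',E)\int_{\mathfrak a_R^{L'}}I_R^E(\delta_{\Lambda+\lambda},X,f_{\varphi,E})\,dX.$$

By (9), a nonzero term has $\dim\mathfrak a_R^{L'}=\dim\mathfrak a_E\le1$.

*Suppose $\Lambda=0$.* By (F1), a nonzero term has $E=R$. This forces $L'=G$ and $\mathfrak a_R=\mathfrak a_L$, of dimension one. Then $\delta$ lies in a finite set. The contribution is a κ-integral combination of integrals of $\hat\varphi(\pm z)$ against logarithmic derivatives of rational functions. It is good by Lemma 1(b).

*Suppose $\Lambda\ne0$.* Then $L'=L$ and $\dim\mathfrak a_R^L=1$. By Lemma 4 and (F6), a nonzero term has $\delta_\Lambda=\delta^0_z$. Here $\delta^0$ lies in a finite set and is trivial on $\exp\mathfrak a_R$, and $z$ is a coordinate on $(\mathfrak a_R^L)^*_{\mathbb C}$ with $\operatorname{Re}z\ne0$.

As in (a), the minimal $K$-types of $\pi$ are bounded, and $z^2$ is real and bounded above. Hence $z$ is real and bounded. With $d=d_R(L,E)$, Lemma 4 and (5) express the term as a finite κ-integral combination of

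$$\int d\,\varphi(d\,t)e^{\nu t}dt=\hat\varphi(\nu/d),\qquad\nu\in\mathbb R.$$

This is good by Lemma 1(a). ∎

**Proposition 7** (nontrivial hyperbolic part). *For each $L$ there are finitely many data for $L$, numbers $d_j>0$ and numbers $\nu_j\le0$ with the following property. Let $f^j$ be the test function on $L$ attached to the $j$-th datum and to $d_je^{\nu_jt}\varphi(d_jt)$. Then*

$$I_L(\gamma,f_\varphi)=\sum_jO_\gamma(f^j)\qquad\text{whenever }\mathrm H_L(\gamma)=0\text{ and }|\gamma|>0.$$

*Proof.* Write the hyperbolic part of $\gamma$ as $\exp tV$, with $|V|=1$ and $t>0$. Let $R$ be its centralizer in $L$. Then $L_{\gamma_s}\subset R$ and $\mathrm H_R(\gamma)=tV\in\mathfrak a_R^L$.

By descent and (9), $I_L(\gamma,f_\varphi)=0$ unless $\mathfrak a_R^L=\mathbb RV$. There are finitely many such pairs $(R,V)$ up to conjugacy in $L(\mathbb R)$.

Fix one such pair, and a group $E$ with $d=d_R(L,E)\ne0$. The projection of $V$ to $\mathfrak a_E$ is $d\,Y'$ for a unit vector $Y'$. The term of $E$ vanishes unless $Y'$ is conjugate to $Y$. In that case choose $Q\subset E$ with $V\in\overline{\mathfrak a_Q^+}$. By (7) and (5), the term equals

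$$d\,\varphi(d\,t)\,I_R^E(\gamma,e(\Theta_{Y'}))=\pm\sum_\nu d\,e^{\nu(V)t}\varphi(d\,t)\,O_\gamma(e(\Theta_\nu)),\qquad\nu(V)\le0.$$

Now compare with (10) for the data $(R,V,\pm\Theta_\nu)$ of $L$. ∎

**Proposition 8** (trivial hyperbolic part). *Let $\gamma\in L(\mathbb R)$ satisfy $|\gamma|=0$. If $L$ is not tight, then $I_L(\gamma,f_\varphi)=0$. If $L$ is tight and $Q$ is a parabolic subgroup with Levi factor $L$, then*

$$I_L(\gamma,f_\varphi)=(-1)^{\dim\mathfrak a_L}\sum_k\hat\varphi(-z_k)\,O_\gamma\big(e(\Xi_{k,Q})\big).$$

*The numbers $z_k$ and the virtual characters $\Xi_k$ of $G(\mathbb R)$ depend only on the datum. The $z_k$ are distinct, have $\operatorname{Re}z_k\ge0$, and lie in finitely many arithmetic progressions with positive real differences. For fixed $\gamma$, the orbital integrals on the right grow polynomially in $|z_k|$.*

*Proof.* If $L$ is not tight, descend to $L_{\mathbb R}$. Every $E$ that occurs has $\mathfrak a_E\ne0$ and $\mathrm H_E(\gamma)=0$. By (9), $f_{\varphi,E}$ vanishes on that slice. So assume that $L$, and hence $G$, is tight.

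*Step 1: the local trace formula.* Define a class function $\Psi$ on regular elements by

$$|D(x)|^{1/2}\Psi(x)=(-1)^{\dim\mathfrak a_R}I_R(x,f_\varphi),\qquad x\text{ elliptic in }R.$$

Let $t_0=\min\operatorname{supp}\varphi$, and put $U=\{x:\operatorname{dist}(xK,K)<t_0/2\}$. Apply (F7) to $f_\varphi$ and a $K$-finite $g\in C_c^\infty(U)$.

By Weyl's integration formula, the geometric terms with $E_1=G$ add up to $\int\Psi g$.

In every other nonzero geometric term, $E_1=E$ is maximal and $|\mathrm H_E(x)|\ge t_0$. Weighted orbital integrals of $g$ and of its constant terms vanish at such $x$. So (2) and (F2) give

$$\sum_{E_2}d_R(E,E_2)\,I_R^{E_2}(x,g_{E_2})=-O_x(\phi_E(g)).$$

Insert (9) and (6), and use Weyl's integration formula on $E$. These terms become a finite κ-integral combination of

$$\int\varphi(t)\,\phi_E(g)(\delta,tY')\,dt=\frac1{2\pi i}\int_{i\mathbb R}\hat\varphi(-z)\,J_E(\delta_z,g)\,dz.\tag{11}$$

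Here $\delta$ is a tempered constituent of $\Theta_{Y'}$, and $\delta_z=\delta\otimes e^{z\langle\mathrm H_E,Y'\rangle}$.

On the spectral side, only $R=G$ and maximal $R$ contribute. The former gives $\hat\varphi(0)$ times a fixed virtual character evaluated at $g$. The latter gives a finite κ-integral combination of

$$\frac1{2\pi i}\int_{i\mathbb R}\hat\varphi(-z)\,\frac{r'}r(z)\,\operatorname{tr}(\operatorname{Ind}\delta_z)(g)\,dz,\tag{12}$$

where $r$ is a quotient of products of gamma functions.

*Step 2: moving the contour.* For $\operatorname{Re}z\ge0$ and every $n$,

$$\hat\varphi(-z)=O\big((1+|z|)^{-n}e^{-t_0\operatorname{Re}z}\big).$$

Away from their poles, the other factors in (11) and (12) are bounded by a polynomial times $e^{t_0\operatorname{Re}z/2}$. We may therefore move the contours to $+\infty$.

The normalized intertwining operator of $\delta_z$ and its inverse become entire after multiplication by fixed quotients of products of gamma functions [VW]. So their poles have bounded order and lie in finitely many arithmetic progressions, independently of the $K$-type. The poles of $r'/r$ also lie in such progressions, and its residues are bounded integers.

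By Lemma 2 and the bound on lengths in (F5), each residue is $\hat\varphi(-z_k)$ times a combination of boundedly many irreducible characters. The coefficients are bounded integers, and the infinitesimal characters have size $|z_k|+O(1)$. Hence

$$\int\Psi g=\sum_k\hat\varphi(-z_k)\,\Xi_k(g).$$

By (3), the series $\sum_k\hat\varphi(-z_k)|D|^{1/2}\Xi_k$ converges uniformly with all derivatives on the regular elements with $|x|<t_0/2$. Since $K$-finite functions are dense in $C_c^\infty(U)$, we conclude that

$$\Psi=\sum_k\hat\varphi(-z_k)\,\Xi_k$$

at the regular elements of $U$.

*Step 3: singular elements.* The element $\gamma_s$ is conjugate into $K$. So the last identity holds at all regular elements near $\gamma_s$. By (4), the asserted formula holds at those that are elliptic in $L$ and have $\mathrm H_L\in\mathfrak a_Q^+$. At nearby regular elements that are not elliptic in $L$, both sides vanish, the left side by descent and (9).

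Lemma 3 now gives the formula at $\gamma$. The polynomial bound follows from (3), (4) and (F3c). ∎

## 6. The global argument

**Proposition 9.** *Fix a datum for $G$ and an integral $\psi$. For each $\varphi$, the finite sum*

$$\mathcal D^G(\varphi)=\sum_{|\gamma_\infty|>0}a^G(S,\gamma)\,O_\gamma(f_\varphi)\,O_\gamma(\psi)$$

*is independent of $S$ for large $S$. The distribution $\mathcal D^G$ is good.*

*Proof.* We use induction on $\dim G$, and compute $I^G(f_\varphi\otimes\psi)$ in two ways.

If $L_1\ne G$ is rational and $f_{\varphi,L_1}\ne0$, then $L_1$ is tight and maximal, and $f_{\varphi,L_1}$ is cuspidal. For such $L_1$ put

$$\beta_{L_1}=I^{L_1}\big(f_{\varphi,L_1}\otimes\phi_{L_1}(\psi)\big).$$

This is defined: $\varphi$ has compact support, so the function in parentheses restricts to a test function on $L_1(\mathbb A)^1$.

**The geometric side.** Split $I_L(\gamma,f_\varphi\otimes\psi)$ by (F2). The term $L_1=G$ is $I_L(\gamma,f_\varphi)O_\gamma(\psi_L)$.

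In a nonzero term with $L_1\ne G$, we have $\dim\mathfrak a_L^{L_2}=1$ and $\mathrm H_L(\gamma_\infty)\ne0$. By (8), the weighted orbital integrals at the finite places vanish. So (2) and descent give

$$\sum_{L_2}d_L(L_1,L_2)\,I_L^{L_2}(\gamma,\psi_{L_2})=-O_\gamma\big(\phi_{L_1}(\psi)_L\big).$$

Since $f_{\varphi,L_1}$ is cuspidal, the sum of these terms over $L\subset L_1$ and $\gamma$ is the geometric expansion of $-w_{L_1}\beta_{L_1}$. Thus

$$I^G(f_\varphi\otimes\psi)+\sum_{L_1}w_{L_1}\beta_{L_1}=\sum_Lw_L\sum_\gamma a^L(S,\gamma)\,I_L(\gamma,f_\varphi)\,O_\gamma(\psi_L).\tag{13}$$

All contributing $\gamma$ on the right satisfy (8). They fall into three groups.

- The terms with $L=G$ and $|\gamma|>0$ give $\mathcal D^G(\varphi)$.
- The terms with $L\ne G$ and $|\gamma|>0$ give a good distribution, independent of large $S$. This follows from Proposition 7, the induction hypothesis and Lemma 1(c).
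- By Proposition 8, the terms with $|\gamma|=0$ give
$$\sum_{L\text{ tight}}\pm w_L\sum_kc^L(\Xi_{k,Q},\psi_Q)\,\hat\varphi(-z_k).$$
By Lemma 5, the coefficients are κ-integral and independent of large $S$. Computing them with one fixed $S$ shows that they grow polynomially. So this distribution is good by Lemma 1(a).

The left side of (13) does not depend on $S$. It remains to show that it is good.

**The spectral side.** In (F8), descend from $L$ to $L_0$ and then split. Each resulting term has a decomposition

$$\mathfrak a_{L_0}=\mathfrak a_{L_0}^L\oplus\mathfrak a_{L_0}^{L_1}\oplus\mathfrak a_{L_0}^{L_2}$$

and an archimedean factor $I_{L_0}^{L_1}(\pi_{\infty,\lambda},X,f_{\varphi,L_1})$.

If $L_1=G$, then $L_0=L=L_2$. Since $\psi_L$ is supported on compact elements, these terms give

$$\sum_Lw_L\sum_\pi a_{\rm disc}^L(\pi)\operatorname{tr}\pi_f(\psi_L)\,I_L(\pi_\infty,0,f_\varphi).\tag{14}$$

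For $L=G$, the inner sum converges absolutely and is good, by Proposition 6(a), Müller's bound and Lemma 1(a). For $L\ne G$, it is a finite κ-integral combination of good distributions, by Proposition 6(b).

If $L_1\ne G$, the last statement of (F4) forces $L_0=L_1$. Then $(L,L_2)$ is $(G,L_1)$ or $(L_1,G)$. In the second case the finite factor is

$$J_{L_1}(\pi_f,X,\psi)-\phi_{L_1}(\psi)(\pi_f,X).$$

The $\phi$-terms add up to $-w_{L_1}\beta_{L_1}$, by the spectral expansion of $\beta_{L_1}$. That expansion is discrete because $f_{\varphi,L_1}$ is cuspidal.

Therefore the left side of (13) equals (14) plus

$$\sum_{L_1}w_{L_1}\sum_\pi a_{\rm disc}^{L_1}(\pi)\,\frac1{2\pi i}\int_{i\mathbb R}f_{\varphi,L_1}(\pi_{\infty,z})\,F_\pi(z)\,dz,\tag{15}$$

where

$$F_\pi(z)=r_{L_1}^G(\pi_z)\operatorname{tr}\pi_f(\psi_{L_1})+J_{L_1}(\pi_{f,z},\psi).$$

By (F6), only finitely many $\pi$ contribute, and $f_{\varphi,L_1}(\pi_{\infty,z})$ is a κ-integral combination of $\hat\varphi(\pm z)$.

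The function $F_\pi$ is meromorphic, with simple poles and integer residues. For its first summand this is (F8). For the second it follows from Lemma 2 and the integrality of $\psi$.

Both summands are regular on the imaginary axis. The first satisfies the required integral bound by (F8). The second is bounded there, being a finite sum of products of continuous periodic functions. Hence (15) is good by Lemma 1(b). ∎

## 7. Proof of the theorem and the corollary

Now let $G=\mathbf G$. Centralizers of semisimple elements are connected, because $G$ is simply connected.

**Volumes.** Let $[\gamma]\in\mathcal E_P(\Gamma)$. Its real centralizer is conjugate to $A\times M_{b_\gamma}$, and $M_{b_\gamma}$ contains $B$.

A nontrivial rational character $\xi$ of $G_\gamma$ would satisfy $|\xi(\gamma)|_\infty\ne1$. But $\gamma$ is compact at every finite place, so this contradicts the product formula. Thus $\gamma$ is ℚ-elliptic.

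Give $A\times M_{b_\gamma}$ the product of $dt$ and the signed Euler–Poincaré measure. Harder's Gauss–Bonnet theorem [Ha], applied modulo $\langle\gamma\rangle$, gives

$$\operatorname{vol}(\Gamma_\gamma\backslash G_\gamma(\mathbb R))=l_\gamma\,\chi(\Gamma_\gamma/\langle\gamma\rangle).\tag{16}$$

If $\Gamma$ is neat, an element and its nonzero powers have the same centralizer. The elements of $\Gamma$ central in $G_\gamma$ then form an infinite cyclic group $\langle\gamma_0\rangle$, with $\gamma=\gamma_0^n$, $n\ge1$ and $\gamma_0$ primitive. The group $\Gamma_\gamma/\langle\gamma_0\rangle$ is torsion free and is the fundamental group of Deitmar's manifold $A_\gamma\backslash X_\gamma$. Since

$$\chi(\Gamma_\gamma/\langle\gamma\rangle)=\tfrac1n\chi(\Gamma_\gamma/\langle\gamma_0\rangle),$$

expanding the logarithm identifies (1) with his Euler product.

**Convergence.** By Finis and Lapid [FL], the elliptic part of the trace formula, taken with absolute values, is bounded at fixed level by the $L^1$-norms of finitely many derivatives of the test function.

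Apply this to a nonnegative function equal to 1 on $\{\operatorname{dist}(xK,K)\le T+2\}$, chosen so that these norms are $O(e^{CT})$. Only finitely many groups $AM_b$ occur. So the unnormalized orbital integrals of this function at the classes with $l_\gamma\le T$, taken with positive measures, are bounded below by a positive constant. Hence

$$\sum_{l_\gamma\le T}l_\gamma\,|\chi(\Gamma_\gamma/\langle\gamma\rangle)|=O(e^{CT}).$$

The lengths $l_\gamma$ are bounded away from zero, because the characteristic polynomials of the $\operatorname{Ad}\gamma$ are integral. This proves assertion 1.

**The datum.** Let $R_0=MA$. For each character $\xi$ of $B$, Harish-Chandra's construction of discrete series and their limits gives a virtual character of $M$ whose restriction to the regular set of $B$ is

$$\sum_{w\in W(M,B)}w\Big(\xi\prod_{\alpha>0}(1-\alpha^{-1})^{-1}\Big).$$

Sum over the terms $\xi$ of $\operatorname{tr}\tau\cdot\prod_{\alpha>0}(1-\alpha^{-1})$, divide by $|W(M,B)|$, and take the elliptic part. This gives a reduced virtual character $\Theta$ of $R_0$ equal to $\operatorname{tr}\tau(b)$ at regular elements $ab\in AB$. No orientation hypothesis is needed.

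Near a singular point of $AB$, the function $|D^{R_0}|^{1/2}\operatorname{tr}\tau$ vanishes to the order $n$ of (F3c). So the orbital integrals of $e(\Theta)$ vanish at all non-semisimple elements. They also vanish at semisimple elements not conjugate into $AB$.

At $ab\in AB$, the polynomials in (F3c) have degree exactly $n$. The orbital integral is therefore $\operatorname{tr}\tau(b)$ times its value for trivial $\tau$. That value is the orbital integral of the classical Euler–Poincaré function, which is $|D^{R_0}(ab)|^{1/2}$ for our measure [CD; A4, §§5–6].

By (10), the unnormalized orbital integral of $f_\varphi$ at $a_\gamma b_\gamma$ is therefore

$$\frac{e^{-\rho l_\gamma}\,\varphi(l_\gamma)\operatorname{tr}\tau(b_\gamma)}{\det(1-a_\gamma b_\gamma\mid\mathfrak n)}.$$

**Conclusion.** Let $K_f$ be the closure of $\Gamma$ in $G(\mathbb A_f)$. By strong approximation it is open, and $G(\mathbb A)=G(\mathbb Q)G(\mathbb R)K_f$. The representation $\omega$ extends to $K_f$. The function

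$$\psi=\operatorname{vol}(K_f)^{-1}\,1_{K_f}\operatorname{tr}\omega$$

is integral, since its trace in $\pi$ is $\dim(\pi\otimes\omega)^{K_f}$.

Rewriting the adelic elliptic terms as a sum over $\Gamma$-classes and using (16), we get

$$\mathcal D^G(\varphi)=\sum_{[\gamma]\in\mathcal E_P(\Gamma)}l_\gamma\,\chi(\Gamma_\gamma/\langle\gamma\rangle)\,\frac{\operatorname{tr}\omega(\gamma)\operatorname{tr}\tau(b_\gamma)}{\det(1-a_\gamma b_\gamma\mid\mathfrak n)}\,e^{-\rho l_\gamma}\varphi(l_\gamma).$$

So $\mathcal D^G(\eta e^{-st})$ differs from $(Z'/Z)(s+\rho)$ by an entire function. Proposition 9 gives the continuation of $Z'/Z$, its residues, and the location of its poles in $\operatorname{Re}s>\rho$. Since $\kappa Z'/Z$ has simple poles with integer residues, $Z^\kappa$ is meromorphic. This proves the theorem. ∎

**Proof of the corollary.** Expand $\det(1-ab\mid\mathfrak n)$ in exterior powers, and decompose these under $A$. This writes the Ruelle function as a finite product of shifts of functions $Z^{\pm1}$.

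For SL₃(ℤ), take $Y$ proportional to $\operatorname{diag}(-1,-1,2)$. An element of $\mathcal E_P(\Gamma)$ has a real eigenvalue $\varepsilon>1$ and two complex conjugate eigenvalues of modulus $\varepsilon^{-1/2}$. None is $\pm1$, so its characteristic polynomial is irreducible and defines a complex cubic field.

Since $\mathrm{GL}_3(\mathbb Z)=\pm\mathrm{SL}_3(\mathbb Z)$, the conjugacy classes correspond to pairs consisting of a homothety class of lattices in such a field and a unit $\varepsilon=\varepsilon_{\mathcal O}^n$, $n\ge1$, of its multiplier ring. The centralizer is $\langle\varepsilon_{\mathcal O}\rangle$, so the Euler characteristic in (1) is $1/n$. The length $l_\gamma$ is a fixed multiple of $\log\varepsilon$. After rescaling $s$, the Ruelle function is the stated product. ∎
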